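\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\ra}{\rangle}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pf}{\noindent({\it Proof}) }
\newcommand{\QED}{\begin{flushright}{\it Q.E.D.}\end{flushright}}

\begin{document}
\title{Classification of the limits of Bethe states of the XXX model
with infinite and singular rapidities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deguchi showed that the $SU(2)$ descendants of regular eigenvectors of the
spin-1/2 XXX chain are limits of Bethe states along particular paths. For the
periodic XXX chain of any spin $s$ and length $L$, we determine the limits
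along all paths. Let $R$ rapidities tend to arbitrary finite values and $K$
to infinity, with $2R+K\le 2sL$, a range that includes every descendant. The
Bethe states converge as rays if and only if an explicit point of a
Grassmannian converges. Their limits are parametrized by an irreducible
projective variety of dimension $2sr$, where $r$ is the number of exact
singular strings among the limiting rapidities. We deduce a necessary and
sufficient condition for a limiting procedure to give a prescribed
eigenvector, and one explicit regularization that works for every
eigenvector, whatever its infinite, singular or repeated rapidities. For
spin 1/2 and at most $L/2$ down-spins, we identify the closure of the set of
Bethe states.
\end{abstract}

\section{Introduction}

Many eigenvectors of the periodic Heisenberg chain (XXX model),
\begin{equation}
{\cal H}=-J\sum_{x=1}^{L}\vec S_x\cdot\vec S_{x+1},\qquad \vec S_{L+1}=\vec S_1 ,
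\end{equation}
are reached by the Bethe ansatz \cite{Bethe} only through a limit. We study
such limits for this spin-1/2 chain and for its integrable version of
arbitrary spin $s$ \cite{TB}. Throughout, $L\ge2$ and $\ell=2s$.

Let us fix the notation. The space of states is
$V=(\CC^{\ell+1})^{\otimes L}$, and $S^{\pm},S^z$ are the total spin
operators. We write $V_M$ for the subspace with $S^z=sL-M$ and $\Pi_M$ for the
projection onto it. The vacuum $|0\ra$ spans $V_0$. The monodromy matrix is
\begin{equation}
T(u)={\cal L}_L(u)\cdots{\cal L}_1(u)=
\begin{pmatrix}A(u)&B(u)\\ C(u)&D(u)\end{pmatrix},\qquad
{\cal L}_x(u)=\begin{pmatrix}u+S^z_x&S^-_x\\ S^+_x&u-S^z_x\end{pmatrix}.
\label{T}
\end{equation}
The transfer matrices $t(u)=A(u)+D(u)$ commute with each other, with the
Hamiltonian and with the total spin. By an eigenvector we mean a common
eigenvector of all $t(u)$. For arbitrary complex rapidities $u_1,\ldots,u_M$
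we put
\begin{equation}
\Psi(Q)=B(u_1)\cdots B(u_M)|0\ra\in V_M,\qquad Q(u)=\prod_{j=1}^M(u-u_j).
\end{equation}
Following Ref.~\cite{Deguchi}, we call $\Psi(Q)$ a {\it formal Bethe state}.
No Bethe ansatz equations are imposed. We denote by $[\psi]$ the ray of a
nonzero vector $\psi$.

Limits are needed for two reasons. First, a highest weight eigenvector
$|R\ra\in V_R$ has the descendants
\begin{equation}
|R,K\ra=\frac1{K!}(S^-)^K|R\ra,\qquad 0\le K\le 2sL-2R,
\label{RK}
\end{equation}
which have $K$ infinite rapidities. Second, the finite rapidities may contain
the {\it exact string} $\{-s,-s+1,\ldots,s\}$, possibly with repetitions, and
then $\Psi(Q)=0$. The number of exact strings in $Q$ is
\begin{equation}
r(Q)=\min_{0\le k\le\ell}m_k,\qquad m_k=\mbox{multiplicity of $k-s$ as a root of $Q$}.
\end{equation}

We ask which states arise when the rapidities tend to given values, and which
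feature of the path selects the state. The following is known. Deguchi
\cite{Deguchi} took a regular eigenvector with $s=1/2$, kept its rapidities
fixed, and added $K$ rapidities $\Lambda+\delta_j$. He proved that the
coordinate wavefunction tends to a multiple of $|R,K\ra$ as
$\Lambda\to\infty$. For rays, this also follows from the relation
$u^{1-L}B(u)\to S^-$ of Ref.~\cite{TF}. That argument gives nothing when
$\Psi(Q)=0$, and in that case the limiting ray depends on the path.

For $s=1/2$ and one exact string, a suitable path was found by Avdeev and
Vladimirov \cite{AV} and by Nepomechie and Wang \cite{NW}. Granet and
Jacobsen \cite{GJ} determined, for $s=1/2$ and distinct Bethe roots, when some
regularization gives an eigenvector. For $s>1/2$ repeated roots do occur. Hao,
Nepomechie and Sommese \cite{HNS} treated distinct roots and some patterns of
repeated roots, one pattern at a time. Some other limits, which are product
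states, appear in Ref.~\cite{HJYZ}. The eigenvalues, on the other hand, are
completely described by Mukhin, Tarasov and Varchenko \cite{MTV} and by
Tarasov \cite{Tarasov}; see also Ref.~\cite{HJZ}. In Ref.~\cite{MTV} the
singular eigenvectors are obtained from an auxiliary module, or by making the
chain inhomogeneous. To our knowledge, neither the set of all limits nor a
regularization of the rapidities valid for every eigenvector has been given.

Let us describe the answer. To $Q$ we attach the vector
\begin{equation}
w(Q)=\bigl(Q(z-s),\,Q(z-s+1),\,\ldots,\,Q(z+s)\bigr)\quad \bmod z^L
\label{w}
\end{equation}
and the linear span $U(Q)$ of $w(Q),zw(Q),\ldots,z^{L-1}w(Q)$. Suppose that
$R$ roots of $Q_n$ tend to the roots of $Q$, that the other $K$ tend to
infinity, and that $2R+K\le2sL$. We prove the following.
\begin{itemize}
\item The rays $[\Psi(Q_n)]$ converge if and only if the subspaces $U(Q_n)$
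converge. The possible limits are in bijection with an explicit irreducible
projective variety of dimension $2s\,r(Q)$ (Theorem \ref{main}).
\item Every eigenvector $|R,K\ra$ is such a limit. We find all the paths to
its rapidities that give it, and we write one of them in closed form
(Theorem \ref{eig} and Proposition \ref{reg}).
\item For $s=1/2$ and $R+K\le L/2$, the limiting state also determines the
limiting rapidities (Theorem \ref{half}). This fails for $s=1$.
\end{itemize}
The limit of Ref.~\cite{Deguchi} belongs to the case $r(Q)=0$, where the
variety is a point. The inequality $2R+K\le2sL$ is exactly the range in
(\ref{RK}), and it is automatic when $R+K\le sL$.

Besides the standard algebraic Bethe ansatz and elementary algebraic geometry,
we use two published results. One is that the entries of $T(u)$ act
irreducibly on $V$ \cite{CP}. The other is the description of the eigenvalues
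\cite{MTV,Tarasov}, which is stated in section 4 and is not needed for the
classification.

The paper is arranged as follows. Section 2 introduces the tools and works out
an example. Section 3 proves the classification, and section 4 applies it to
eigenvectors. Section 5 treats spin 1/2, and section 6 contains some
discussions. Two facts that do not involve the spin chain are proved in
Appendices A and B.

\section{Formal Bethe states and exact strings}

\subsection{An auxiliary vector}

We put $a(u)=(u+s)^L$ and $d(u)=(u-s)^L$. The entries of $T(u)$ satisfy
\begin{equation}
(u-v)[T_{ij}(u),T_{kl}(v)]=T_{kj}(v)T_{il}(u)-T_{kj}(u)T_{il}(v),
\label{RTT}
\end{equation}
together with $A(u)|0\ra=a(u)|0\ra$, $D(u)|0\ra=d(u)|0\ra$ and $C(u)|0\ra=0$.
For large $u$,
\begin{equation}
A(u)=u^L+S^zu^{L-1}+\cdots,\qquad B(u)=S^-u^{L-1}+\cdots .
\label{asym}
\end{equation}
Let $Q$ have simple roots and put $Q^{(j)}=Q/(u-u_j)$. The algebraic Bethe
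ansatz \cite{KBI} gives
\begin{align}
A(u)\Psi(Q)&=a(u)\frac{Q(u-1)}{Q(u)}\Psi(Q)
 +B(u)\sum_j\frac{\alpha_j}{u-u_j}\Psi(Q^{(j)}),\label{Aact}\\
D(u)\Psi(Q)&=d(u)\frac{Q(u+1)}{Q(u)}\Psi(Q)
 +B(u)\sum_j\frac{\beta_j}{u-u_j}\Psi(Q^{(j)}),\label{Dact}
\end{align}
where $\alpha_j=-a(u_j)Q(u_j-1)/Q'(u_j)$ and $\beta_j=-d(u_j)Q(u_j+1)/Q'(u_j)$.

The matrix
$\widetilde T(u)=T(u)\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$
has the entries $A$, $\widetilde B=A+B$, $C$ and $\widetilde D=C+D$. It
satisfies (\ref{RTT}), because these relations are $GL(2)$ invariant, and it
has the same vacuum relations as $T(u)$. Hence (\ref{Aact}) and (\ref{Dact})
remain true when $B,D,\Psi$ are replaced by $\widetilde B,\widetilde D,\Phi$,
where
\begin{equation}
\Phi(Q)=\widetilde B(u_1)\cdots\widetilde B(u_M)|0\ra .
\end{equation}
Modified creation operators of this kind were used in Refs.~\cite{GLS,BS}.
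Both $\Psi(Q)$ and $\Phi(Q)$ are polynomial in the coefficients of $Q$. Since
$A(u)$ conserves $S^z$, we have
\begin{equation}
\Pi_M\Phi(Q)=\Psi(Q),\qquad \Pi_m\Phi(Q)=0\quad{\rm for}\quad m>M=\deg Q .
\label{top}
\end{equation}

\subsection{The subspace attached to a set of rapidities}

Let $\OO=\CC[z]/(z^L)$ and $W=\OO^{\ell+1}$, so that $w(Q)\in W$. We label the
components by $k=0,\ldots,\ell$. For $w\in W$ we define the exterior product
over $\CC$
\begin{equation}
p(w)=w\wedge zw\wedge\cdots\wedge z^{L-1}w\in{\textstyle\bigwedge^L}W,
\qquad p(Q)=p(w(Q)).
\end{equation}
The coordinates of $p(Q)$ are the maximal minors of a block Toeplitz matrix
made of Taylor coefficients of $Q$. By triangularity,
\begin{equation}
p(fw)=f(0)^L\,p(w)\qquad{\rm for}\quad f\in\OO .
\label{scale}
\end{equation}
We have $p(w)\ne0$ if and only if $z^{L-1}w\ne0$. Thus $p(Q)\ne0$ if and only
if $r(Q)=0$. In that case $U(Q)=\OO\,w(Q)$ has dimension $L$, and $p(Q)$ is
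its Pl\"ucker vector.

For $m\ge0$, let $X_m$ be the projective variety of $m$-dimensional
$z$-invariant subspaces of $(\CC[z]/(z^m))^{\ell+1}$. It is a well-known
Schubert variety of the affine Grassmannian \cite{Lusztig}. For instance,
$X_0$ is a point and $X_1=\PP^{\ell}$. For any $Q$ we set
\begin{equation}
X(Q)=\{U\in X_L\;:\;w(Q)\in U\}.
\end{equation}

\subsection{An example with one exact string}

Let $s=1/2$, $L\ge4$ and $M=2$. Put $|x,y\ra=S^-_xS^-_y|0\ra$ and
$\phi_j(x)=(u_j+\frac12)^{L-x}(u_j-\frac12)^{x-1}$. For $x<y$ the coefficient
of $|x,y\ra$ in $\Psi(Q)$ is (see sec.~4 of Ref.~\cite{Deguchi})
\begin{equation}
\frac{u_1-u_2-1}{u_1-u_2}\,\phi_1(x)\phi_2(y)
+\frac{u_2-u_1-1}{u_2-u_1}\,\phi_2(x)\phi_1(y).
\end{equation}
On the path $u_1=-\frac12+\epsilon$, $u_2=\frac12+\epsilon+c\,\epsilon^L$ of
Refs.~\cite{AV,NW}, we find
\begin{equation}
\lim_{\epsilon\to0}\epsilon^{-L}\Psi(Q)
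=2\sum_{x=1}^{L-1}(-1)^{x-1}|x,x+1\ra+(-1)^{L-1}c\,|1,L\ra .
\label{ex1}
\end{equation}
The ray depends on $c$. Now $-c\,\epsilon^L/(z-\epsilon)$ tends to $cz^{L-1}$
in $\OO$, so that
\begin{equation}
\lim_{\epsilon\to0}\frac{Q(z+\frac12)}{Q(z-\frac12)}
=\frac{z+1}{z-1}\,(1+cz^{L-1})\qquad{\rm in}\quad\OO .
\end{equation}
The subspace $U(Q)$ is the graph of multiplication by this ratio. Its limit
therefore records the same number $c$ as the state (\ref{ex1}). We now show
that this happens in general.

\section{Proof of the classification of limits}

Let $Q$ be any monic polynomial of degree $R$. A {\it limiting procedure of
type} $(Q,K)$ is a sequence of monic polynomials $Q_n$ of degree $R+K$, with
$r(Q_n)=0$, such that $R$ of the roots tend to the roots of $Q$ and the other
$K$ tend to infinity. No rates are prescribed. The condition $r(Q_n)=0$
excludes only zero vectors, by Proposition \ref{plu} below.

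\begin{thm}\label{main}
Assume $2R+K\le2sL$. There is an injective map $U\mapsto[\psi_U]$ from $X(Q)$
to the rays of $V_R$ with the following properties.
\begin{enumerate}
\item[(i)] For every limiting procedure of type $(Q,K)$, we have
$\Psi(Q_n)\ne0$ for large $n$. The rays $[\Psi(Q_n)]$ converge if and only if
the subspaces $U(Q_n)$ converge. In that case $U=\lim U(Q_n)$ lies in $X(Q)$,
and
\begin{equation}
\lim_{n\to\infty}[\Psi(Q_n)]=[(S^-)^K\psi_U].
\label{lim}
\end{equation}
\item[(ii)] Every $U\in X(Q)$ occurs, and different $U$ give different limits.
\item[(iii)] $X(Q)$ is isomorphic to $X_{r(Q)}$, which is irreducible of
dimension $2s\,r(Q)$.
\item[(iv)] If $U\in X(Q)$ equals $U(P)$ for a monic polynomial $P$ of any
degree, then $[\psi_U]=[\Pi_R\Phi(P)]$, and $\Pi_m\Phi(P)=0$ for $m>R$.
\end{enumerate}
\end{thm}

The proof has two main steps. We show that $\Phi(Q)$ is the Pl\"ucker vector
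$p(Q)$ in other coordinates. We then recover $\Phi(Q)$ from its top component
$\Psi(Q)$ by an operator that has no poles in $Q$.

\subsection{The auxiliary vector as a Pl\"ucker vector}

For generic inhomogeneous chains, the next statement is Sklyanin's separation
of variables \cite{Sklyanin}. The separated basis degenerates for the
homogeneous chain, but the span of its wavefunctions has a limit that we can
identify.

\begin{prop}\label{plu}
There is an injective linear map $\iota:V\to\bigwedge^LW$ such that
\begin{equation}
\iota\,\Phi(Q)=(-1)^{L\deg Q}\,p(Q)
\label{iota}
\end{equation}
for all monic polynomials $Q$, of all degrees.
\end{prop}
\pf Put $N=(\ell+1)^L=\dim V$. For $\theta\in\CC^L$, define $\Phi_\theta(Q)$
by replacing ${\cal L}_x(u)$ with ${\cal L}_x(u-\theta_x)$. Define
$p_\theta(Q)$ by replacing $\OO$ with
$\OO_\theta=\CC[z]/\prod_x(z-\theta_x)$, in which we use the basis
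$1,\ldots,z^{L-1}$. Both vectors are polynomial in $\theta$. We regard their
coordinates as functions on the set of all monic polynomials. Let
${\cal F}_\theta$ be the span of the coordinates of
$(-1)^{L\deg Q}\Phi_\theta(Q)$, and ${\cal P}_\theta$ the span of those of
$p_\theta(Q)$. We claim that, for generic $\theta$, both spaces lie in the
span of the $N$ functions
\begin{equation}
Q\mapsto\prod_{x=1}^LQ(\theta_x-\mu_x),\qquad \mu_x\in\{-s,\ldots,s\}.
\label{sov}
\end{equation}

From (\ref{RTT}) we have $[S^-,A(u)]=B(u)$ and $[S^-,B(u)]=0$. Hence
\begin{equation}
\Phi_\theta(Q)=e^{S^-}A(u_1)\cdots A(u_M)\,e^{-S^-}|0\ra .
\end{equation}
In every off-diagonal term of $A(u)$, the highest site at which the spin
changes carries a lowering operator. Thus $A(u)$ is triangular in the
lexicographically ordered product basis, with diagonal entries
$\prod_x(u-\theta_x+\mu_x)$. For generic $\theta$ these $N$ polynomials are
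distinct, so the commuting operators $A(u)$ have a common eigenbasis. The
eigenvalues of $(-1)^{LM}A(u_1)\cdots A(u_M)$ are the numbers (\ref{sov}).
This proves the claim for ${\cal F}_\theta$.

For distinct $\theta_x$, let $e_x\in\OO_\theta$ be the Lagrange interpolation
polynomials. Then $p_\theta(Q)$ is a Vandermonde determinant times
$e_1w\wedge\cdots\wedge e_Lw$, and
$e_xw=e_x\,(Q(\theta_x-s),\ldots,Q(\theta_x+s))$. This proves the claim for
${\cal P}_\theta$.

Thus $\dim({\cal F}_\theta+{\cal P}_\theta)\le N$ for generic $\theta$. This
inequality says that any $N+1$ coordinate functions, evaluated at any $N+1$
polynomials, have zero determinant. These determinants are polynomial in
$\theta$, so
\begin{equation}
\dim({\cal F}_0+{\cal P}_0)\le N .
\label{dim}
\end{equation}

The span of all $\Phi(Q)$ is invariant under $\widetilde B$. By (\ref{Aact})
and (\ref{Dact}) for $\widetilde T$, and continuity, it is invariant under $A$
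and $\widetilde D$. It is invariant under $C$, since $C|0\ra=0$ and
$[C,\widetilde B]$ is bilinear in $A$ and $\widetilde D$. A tensor product of
identical evaluation modules is irreducible under the entries of $T(u)$
\cite{CP}. So this span is $V$, and the $N$ coordinates that span
${\cal F}_0$ are linearly independent. By Lemma \ref{minors} in Appendix A,
$\dim{\cal P}_0\ge N$. With (\ref{dim}) this gives ${\cal F}_0={\cal P}_0$.

Each coordinate of $p(Q)$ is therefore a unique linear combination of the
coordinates of $(-1)^{L\deg Q}\Phi(Q)$. This defines $\iota$, and its rank is
$\dim{\cal P}_0=N$. \QED

\subsection{Recovery of the auxiliary vector from the formal Bethe state}

\begin{prop}\label{rec}
For $M\le sL$ there is a linear map $G_M(Q):V_M\to V$, polynomial in the
coefficients of the monic polynomial $Q$ of degree $M$, such that
\begin{equation}
\Phi(Q)=G_M(Q)\,\Psi(Q).
\label{G}
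\end{equation}
\end{prop}
\pf We use induction on $M$, the case $M=0$ being trivial. By continuity we
may assume that $Q$ has simple roots. Put
\begin{equation}
Y_k=\sum_j\alpha_j\,u_j^k\,\Psi(Q^{(j)})\in V_{M-1},\qquad k\ge0 .
\end{equation}
For large $u$, eq.~(\ref{Aact}) reads
\begin{equation}
B(u)\sum_{k\ge0}Y_k\,u^{-k-1}
=\Bigl(A(u)-a(u)\frac{Q(u-1)}{Q(u)}\Bigr)\Psi(Q).
\end{equation}
The Laurent coefficients of the operator on the right are polynomial in $Q$.
On the left, the coefficient of $u^{L-2-k}$ is $S^-Y_k$ plus fixed operators
applied to $Y_0,\ldots,Y_{k-1}$. Since $S^z>0$ on $V_{M-1}$, the map
$S^-:V_{M-1}\to V_M$ has a left inverse. By induction on $k$ we obtain
\begin{equation}
Y_k=H_k(Q)\,\Psi(Q),
\label{Y}
\end{equation}
with operators $H_k(Q)$ that are polynomial in $Q$.

Next we take the coefficient of $u^{L-1}$ in (\ref{Aact}) for $\widetilde T$.
As $\widetilde B(u)=u^L+\cdots$, it gives
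$(S^z-sL+M)\Phi(Q)=\sum_j\alpha_j\Phi(Q^{(j)})$. By (\ref{top}) and the
induction hypothesis,
\begin{equation}
\Phi(Q)=\Psi(Q)+\sum_{m<M}\frac{\Pi_m}{M-m}
\sum_j\alpha_j\,G_{M-1}(Q^{(j)})\Psi(Q^{(j)}).
\label{step}
\end{equation}
The coefficients of $Q^{(j)}(u)=(Q(u)-Q(u_j))/(u-u_j)$ are polynomials in
$u_j$ and the coefficients of $Q$. So $G_{M-1}(Q^{(j)})$ is a finite sum
$\sum_ku_j^k\,J_k(Q)$, where the $J_k(Q)$ are polynomial in $Q$ and do not
depend on $j$. The sum over $j$ in (\ref{step}) equals $\sum_kJ_k(Q)Y_k$, and
(\ref{Y}) gives (\ref{G}). \QED

\subsection{Proof of the theorem}

Part (iii) is Lemma \ref{geo}(a) in Appendix B. Let $U\in X(Q)$ have the
Pl\"ucker vector $p_U$. By Lemma \ref{geo}(b), there is a limiting procedure
$\hat Q_n$ of type $(Q,0)$ with $U(\hat Q_n)\to U$. For any such procedure,
suitable multiples of $p(\hat Q_n)$ tend to $p_U$. By Proposition \ref{plu},
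$p_U$ lies in the image of $\iota$, and multiples of $\Phi(\hat Q_n)$ tend to
$\varphi_U=\iota^{-1}p_U$. We define $\psi_U=\Pi_R\varphi_U$. Taking the limit
in (\ref{top}) and (\ref{G}), we obtain
\begin{equation}
\Pi_m\varphi_U=0\quad(m>R),\qquad \varphi_U=G_R(Q)\,\psi_U .
\label{key}
\end{equation}
The second equation shows that $\psi_U\ne0$ and that $[\psi_U]$ determines
$U$. In particular $[\Psi(\hat Q_n)]\to[\psi_U]$. If $U=U(P)$, then
$\varphi_U$ is proportional to $\Phi(P)$, which proves (iv).

Now let $Q_n$ be of type $(Q,K)$. Write
$Q_n(u)=\hat Q_n(u)\prod_{j=1}^K(u-v_{j,n})$, where $\hat Q_n\to Q$ and
$v_{j,n}\to\infty$, and put $\gamma_n=\prod_jv_{j,n}$. Then
\begin{equation}
w(Q_n)=(-1)^K\gamma_n\,\Gamma_n\,w(\hat Q_n),\qquad
\Psi(Q_n)=\gamma_n^{L-1}\,{\cal B}_n\,\Psi(\hat Q_n).
\label{split}
\end{equation}
Here $\Gamma_n$ is the $\OO$-linear map that multiplies the $k$th component by
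$\prod_j(1-(z+k-s)/v_{j,n})$, so $\Gamma_n\to1$. The operator
${\cal B}_n=\prod_jv_{j,n}^{1-L}B(v_{j,n})$ tends to $(S^-)^K$, which is
injective on $V_R$ because $K\le2(sL-R)$. Since $r(\hat Q_n)=0$, the two
propositions give $\Psi(\hat Q_n)\ne0$. Hence $\Psi(Q_n)\ne0$ for large $n$.

Suppose that $U(Q_n)\to U$. Then $U(\hat Q_n)=\Gamma_n^{-1}U(Q_n)\to U$. As
$w(\hat Q_n)\to w(Q)$, we have $U\in X(Q)$, and (\ref{split}) gives
(\ref{lim}). Different $U$ give different limits, because $(S^-)^K$ is
injective on $V_R$. Conversely, suppose that $[\Psi(Q_n)]$ converges. Then all
convergent subsequences of $U(Q_n)$ have the same limit, and $U(Q_n)$
converges because $X_L$ is compact. This proves (i). Finally, we obtain (ii)
by adding $K$ diverging rapidities to the procedures of Lemma \ref{geo}(b).
\QED

The same argument gives the size of a formal Bethe state, uniformly in the
rapidities.

\begin{cor}\label{norm}
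For $M\le sL$ there is a constant $\kappa=\kappa(s,L,M)>0$ such that, for all
$u_1,\ldots,u_M\in\CC$,
\begin{equation}
\kappa^{-1}\|p(Q)\|\le\|\Psi(Q)\|\prod_{j=1}^M(1+|u_j|)\le\kappa\,\|p(Q)\|.
\end{equation}
In particular, $\Psi(Q)=0$ if and only if the rapidities contain an exact
string.
\end{cor}
\pf By (\ref{top}), (\ref{iota}) and (\ref{G}), the estimate holds on every
bounded set of rapidities. If it failed globally, the ratio of the middle term
to $\|p(Q)\|$ would tend to $0$ or $\infty$ along a sequence with $r(Q_n)=0$.
A subsequence is a limiting procedure with $2R+K\le2M\le2sL$. By
(\ref{split}), $\|\Psi(Q_n)\|$ and $\|p(Q_n)\|$ are comparable to
$|\gamma_n|^{L-1}\|\Psi(\hat Q_n)\|$ and $|\gamma_n|^L\|p(\hat Q_n)\|$,
respectively. The product $\prod_j(1+|u_j|)$ is comparable to $|\gamma_n|$,
and the $\hat Q_n$ are bounded. This is a contradiction. \QED

\section{Eigenvectors as limits of formal Bethe states}

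\subsection{The subspace attached to an eigenvalue}

We use the following theorem, proved in Ref.~\cite{MTV} for $s=1/2$ and in
Ref.~\cite{Tarasov} for all $s$.
\begin{quote}
{\it Each common eigenspace of the $t(u)$ is a single $SU(2)$ multiplet. If
its highest weight vector lies in $V_R$ and its eigenvalue is $\tau(u)$, then
Baxter's equation
\begin{equation}
\tau(u)\,y(u)=a(u)\,y(u-1)+d(u)\,y(u+1)
\label{TQ}
\end{equation}
has polynomial solutions of degrees $R$ and $2sL+1-R$.}
\end{quote}
The first assertion is stated in Ref.~\cite{Tarasov} for a diagonalizable
transfer matrix. Ours is diagonalizable, since $t(u)^\dagger=(-1)^Lt(u)$ for
imaginary $u$.

Let us fix a highest weight eigenvector $|R\ra\in V_R$, and let $Q$ be the
monic solution of degree $R$. Its roots are the finite rapidities of $|R\ra$.
We define $g=(g_0,\ldots,g_\ell)\in W$ by $g_{-1}=0$, $g_0=1$ and
\begin{equation}
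(z+k-\ell)^L\,g_{k+1}=\tau(z+k-s)\,g_k-(z+k)^L\,g_{k-1},\qquad 0\le k<\ell .
\label{g}
\end{equation}
The coefficient on the left is invertible in $\OO$.

\begin{lem}\label{sol}
Every polynomial solution $y$ of (\ref{TQ}) satisfies $w(y)=y(z-s)\,g$. There
is a monic polynomial solution $P$ with $P(-s)\ne0$. Consequently
$U(P)=\OO g\in X(Q)$.
\end{lem}
\pf Put $u=z+k-s$ in (\ref{TQ}). Since $a(z-s)=z^L$ vanishes in $\OO$, the
components of $w(y)$ obey the recursion (\ref{g}). This gives the first
assertion.

Let $y$ be a polynomial solution independent of $Q$. The polynomial
$\Omega(u)=Q(u)y(u+1)-y(u)Q(u+1)$ is nonzero, and it satisfies
$d(u)\Omega(u)=a(u)\Omega(u-1)$. If $Q(-s)=y(-s)=0$, then $\Omega(-s-1)=0$. As
$a(u)\ne0$ for $u\ne-s$, it follows that $\Omega(-s-j)=0$ for all $j\ge1$,
which is impossible. So we may take for $P$ either $Q$ or a multiple of $y$.
\QED

\subsection{The limiting procedures that give an eigenvector}

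\begin{thm}\label{eig}
Let $|R\ra$ be any highest weight eigenvector, let $Q,P,g$ be as above, and
let $0\le K\le2sL-2R$.
\begin{enumerate}
\item[(i)] The vector $\Pi_R\Phi(P)$ is a nonzero multiple of $|R\ra$.
\item[(ii)] A limiting procedure of type $(Q,K)$ satisfies
$[\Psi(Q_n)]\to[\,|R,K\ra\,]$ if and only if $Q_n(-s)\ne0$ for large $n$ and
\begin{equation}
\lim_{n\to\infty}\frac{Q_n(z+k-s)}{Q_n(z-s)}=g_k(z)\quad\bmod z^L
\qquad{\rm for}\quad k=1,\ldots,2s .
\label{crit}
\end{equation}
\end{enumerate}
\end{thm}
\pf For any monic $P$ of positive degree, put
\begin{equation}
\tau_P(u)=\frac{a(u)P(u-1)+d(u)P(u+1)}{P(u)},\qquad
P_\xi(u)=\frac{P(u)-P(\xi)}{u-\xi}.
\end{equation}
If the roots are simple, the sum of (\ref{Aact}) and (\ref{Dact}) for
$\widetilde T$ can be written as
\begin{equation}
\bigl(t(u)+C(u)\bigr)\Phi(P)=\tau_P(u)\Phi(P)
-\widetilde B(u)\oint\frac{d\xi}{2\pi i}\,
\frac{\tau_P(\xi)\,\Phi(P_\xi)}{u-\xi}.
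\end{equation}
The contour encloses the roots of $P$ but not $u$. By continuity this identity
holds for repeated roots as well. For the polynomial $P$ of Lemma \ref{sol},
both $\tau_P(\xi)=\tau(\xi)$ and $\Phi(P_\xi)$ are polynomial in $\xi$, so the
integral vanishes. Thus $(t(u)+C(u))\Phi(P)=\tau(u)\Phi(P)$, which is also
clear when $P=1$.

We apply $\Pi_R$ to this equation. By Lemma \ref{sol} and Theorem
\ref{main}(iv), $\Pi_R\Phi(P)\ne0$ and $\Pi_{R+1}\Phi(P)=0$. The term with
$C(u)$ therefore drops out, and $\Pi_R\Phi(P)$ is an eigenvector with the
eigenvalue $\tau$. The multiplet of $|R\ra$ meets $V_R$ in a line. This
proves (i).

By Theorem \ref{main}, the limit is $[\,|R,K\ra\,]$ if and only if
$U(Q_n)\to\OO g$. The subspaces that project isomorphically onto the zeroth
component of $W$ form an open chart of the Grassmannian, which contains
$\OO g$. The subspace $U(Q_n)$ lies in this chart if and only if
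$Q_n(-s)\ne0$. It is then the graph of multiplication by the ratios in
(\ref{crit}). This proves (ii). \QED

Part (i) gives every highest weight eigenvector without any limit. The idea of
building eigenvectors from the second solution of (\ref{TQ}) appears in
Refs.~\cite{Baxter,GLS}. Here Theorem \ref{main} guarantees that the vector is
nonzero in all cases.

\subsection{An explicit regularization}

Put $r=r(Q)$. We have $r<L$, because $(\ell+1)r\le R\le sL$. Write
$Q(z+k-s)=z^{m_k}f_k(z)$ with $f_k(0)\ne0$. By Lemma \ref{sol},
$z^{m_k}f_k=z^{m_0}f_0\,g_k$ in $\OO$. Choosing $k$ with $m_k=r$, we see that
$m_0=r$. Hence there are unique polynomials $c_k(z)$ of degree less than $r$
such that
\begin{equation}
g_kf_0/f_k=z^{m_k-r}+z^{L-r}c_k(z)\qquad{\rm in}\quad\OO ,
\label{c}
\end{equation}
and $c_0=0$. Let $\rho_k^\epsilon(z)$ be the remainder of $z^Lc_k(z)$ on
division by $(z-\epsilon)^r$. We define
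\begin{equation}
q_k^\epsilon(z)=z^{m_k-r}(z-\epsilon)^r-\rho_k^\epsilon(z),\qquad
Q_\epsilon(u)=Q(u)\prod_{k=0}^{\ell}
\frac{q_k^\epsilon(u+s-k)}{(u+s-k)^{m_k}} .
\label{Qeps}
\end{equation}
This is a monic polynomial of degree $R$. If $r=0$, it equals $Q$.

\begin{prop}\label{reg}
Let $u_j(\epsilon)$ be the roots of $Q_\epsilon$, and let $\xi_i$ be the roots
of $P$. If $\epsilon\to0$ and $v_1,\ldots,v_K\to\infty$ in any manner, then
\begin{equation}
\prod_{j=1}^K\frac{B(v_j)}{v_j^{L-1}}\;
\prod_{j=1}^R\frac{B(u_j(\epsilon))}{a(u_j(\epsilon))}\,|0\ra
\;\longrightarrow\;
\frac{(S^-)^K\,\Pi_R\Phi(P)}{\prod_ia(\xi_i)} .
\end{equation}
For $K\le2sL-2R$ the limit is a nonzero multiple of $|R,K\ra$.
\end{prop}
\pf Write $z^Lc_k=(z-\epsilon)^rh_k^\epsilon+\rho_k^\epsilon$. Division by a
monic polynomial is continuous in its coefficients, so $\rho_k^\epsilon\to0$
and $h_k^\epsilon\to z^{L-r}c_k$. In particular $Q_\epsilon\to Q$. For
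$\epsilon\ne0$ the element $q_0^\epsilon=(z-\epsilon)^r$ is invertible in
$\OO$, and
\begin{equation}
q_k^\epsilon/q_0^\epsilon=z^{m_k-r}+h_k^\epsilon\;\longrightarrow\;g_kf_0/f_k
\qquad{\rm in}\quad\OO .
\end{equation}
Moreover $Q_\epsilon(z+k-s)=q_k^\epsilon f_k^\epsilon$ with
$f_k^\epsilon\to f_k$. Therefore $w(Q_\epsilon)/Q_\epsilon(z-s)\to g$.

We have $\prod_ja(u_j(\epsilon))=(-1)^{LR}Q_\epsilon(-s)^L$, and similarly for
$P$. So (\ref{scale}) and (\ref{iota}) give
\begin{equation}
\frac{\iota\,\Phi(Q_\epsilon)}{\prod_ja(u_j(\epsilon))}
=p\Bigl(\frac{w(Q_\epsilon)}{Q_\epsilon(z-s)}\Bigr)\;\longrightarrow\;
p(g)=\frac{\iota\,\Phi(P)}{\prod_ia(\xi_i)} .
\end{equation}
It remains to apply $\Pi_R\,\iota^{-1}$ and to use (\ref{asym}) and Theorem
\ref{eig}(i). \QED

For an illustration, take $s=1/2$, $Q=u^2-\frac14$ and $L\ge4$ even. Then
(\ref{g}) and (\ref{c}) give $c_1=2$. This is the path of Refs.~\cite{AV,NW},
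and (\ref{ex1}) becomes the known alternating sum over all neighboring pairs.
Next take $s=1$ and $Q=u^2(u^2-1)$, which has a repeated root and belongs to
an eigenvector for even $L\ge4$ \cite{AV,HNS}. Here $\tau(0)=2(2L-5)$, and we
find $c_1=-12\cdot2^{-L}$ and $c_2=12(2L-5)2^{-L}$. Thus
\begin{equation}
Q_\epsilon=(u+1-\epsilon)\Bigl(u^2-\epsilon u+12(\epsilon/2)^L\Bigr)
\Bigl(u-1-\epsilon-12(2L-5)(\epsilon/2)^L\Bigr).
\end{equation}

\section{The closure of the formal Bethe states for spin 1/2}

So far the limiting rapidities were given in advance. For the model of
Ref.~\cite{Deguchi} they can be read off from the state. We identify $\PP^M$
with the space of nonzero polynomials of degree at most $M$, up to a factor.
Convergence in $\PP^M$ is convergence of $M$ rapidities on the Riemann sphere.

\begin{thm}\label{half}
Let $s=1/2$ and $M\le L/2$. The map $([Q],U)\mapsto[(S^-)^{M-\deg Q}\psi_U]$
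is a homeomorphism from
\begin{equation}
Z_M=\{([Q],U)\in\PP^M\times X_L\;:\;w(Q)\in U\}
\end{equation}
onto the closure of the set of rays of formal Bethe states in $V_M$.
\end{thm}

In particular, the procedures of Theorem \ref{eig}(ii) are the only sequences
of nonzero formal Bethe states whose rays tend to a given eigenvector in this
range.

\subsection{The images of the creation operator}

\begin{lem}\label{im}
Let $s=1/2$ and $M\le L/2$. If $\psi\in V_M$ lies in $B(u)V_{M-1}$ for all but
finitely many $u$, then $\psi=0$.
\end{lem}
\pf The case $M=0$ is trivial, with $V_{-1}=0$. Let $M\ge1$.

(a) Suppose first that $L=2M$. Write $C(u)=S^+u^{L-1}+C_2u^{L-2}+\cdots$ and
define
\begin{equation}
E(v)=(v+S^z)S^+-C_2=\sum_{x=1}^L\Bigl(v+\frac12+2\sum_{y>x}S^z_y\Bigr)S^+_x .
\label{E}
\end{equation}
Let $A,B,C,D$ have the argument $v$. Expanding (\ref{RTT}) at large $u$, we get
\begin{align*}
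[S^+,A]&=-C, & [C_2-vS^+,A]&=AS^+-S^zC,\\
[S^+,B]&=A-D, & [C_2-vS^+,B]&=-S^z(A+D).
\end{align*}
These relations give $E(v)A=AE(v-1)$ and $E(v)B=BE(v-1)+2S^zA$. For
$F(v)=B(v)A(v)^{-1}$ it follows that
\begin{equation}
[E(v),F(v)]=2S^z .
\end{equation}
By triangularity, $A(v)$ is invertible for $v\ne\pm\frac12$. Eq.~(\ref{RTT})
also gives $F(v)=A(v+1)^{-1}B(v+1)$, so $F$ is regular at $v=\frac12$. Thus,
for $v\ne-\frac12$ and for a chain of any length, $E(v)$, $F(v)$ and $2S^z$
form an $sl_2$ triple. Consequently $E(v)$ is injective on the sectors with
$S^z<0$. In the sector $S^z=0$ we have
\begin{equation}
F(v)V_{M-1}=E(v)V_{M+1},
\label{EF}
\end{equation}
since both sides are the zero weight space of the sum of the nontrivial
multiplets.

At $v=-\frac12$ the term $x=L$ of (\ref{E}) vanishes. According to the value
of $S^z_L$, the operator then acts as $E(\frac12)$ or $E(-\frac32)$ of the
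first $L-1$ sites. For a vector in $V_{M+1}$ these sites have negative total
$S^z$. Hence $E(v)$ is injective on $V_{M+1}$ for every $v\in\CC$.

By (\ref{EF}), $\psi=E(v)\chi(v)$ with $\chi(v)\in V_{M+1}$ for all but
finitely many $v$. Near any point, some maximal minor of $E(v)$ on $V_{M+1}$
is nonzero. By Cramer's rule, $\chi(v)$ extends to an entire function. Since
$E(v)/v$ tends to the injective map $S^+$, we have $\chi(v)\to0$ at infinity.
Thus $\chi=0$ and $\psi=0$.

(b) For $L>2M$ we use induction on $L$, marking the first $L-1$ sites by a
prime. We split $\psi$ and $\chi\in V_{M-1}$ according to the last spin. Then
$\psi=B(u)\chi$ reads
\begin{equation}
\psi_\uparrow=(u+\tfrac12)B'(u)\chi_\uparrow,\qquad
\psi_\downarrow=D'(u)\chi_\uparrow+(u-\tfrac12)B'(u)\chi_\downarrow .
\end{equation}
The case $(L-1,M)$ gives $\psi_\uparrow=0$. By (\ref{asym}), $B'(u)$ is
injective on $V'_{M-1}$ for all but finitely many $u$, so $\chi_\uparrow=0$
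for those $u$. The case $(L-1,M-1)$ then gives $\psi_\downarrow=0$. \QED

\subsection{Proof of the theorem}

By Theorem \ref{main}(ii), the points with $\deg Q=M$ and $r(Q)=0$ are dense
in $Z_M$. Their images are the rays of the nonzero formal Bethe states. By
Theorem \ref{main}(i), if a sequence of such points converges in $Z_M$, then
the images converge to the image of the limit. Hence the map is continuous. As
$Z_M$ is compact, its image is the stated closure, and it remains to prove
injectivity.

Let $[\psi]$ be the limit of a procedure of type $(Q,M-\deg Q)$, and fix $u$
with $Q(u)\ne0$. The last term of (\ref{Aact}) lies in the fixed subspace
$B(u)V_{M-1}$. By continuity, first to repeated roots and then along the
procedure,
\begin{equation}
\Bigl(A(u)-a(u)\frac{Q(u-1)}{Q(u)}\Bigr)\psi\in B(u)V_{M-1}.
\end{equation}
Suppose that $[\psi]$ is also a limit for a second monic polynomial $\bar Q$.
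Subtracting the two relations and using Lemma \ref{im}, we obtain
$Q(u-1)/Q(u)=\bar Q(u-1)/\bar Q(u)$. The rational function $Q/\bar Q$ is then
periodic, so $Q=\bar Q$. Finally, $U$ is determined by Theorem \ref{main}(ii).
\QED

The theorem does not extend to all spins. Take $s=1$, $L=M=3$ and
$Q_0=u^3-u$. For $Q(u)=Q_0(u-\epsilon)$, every component of $w(Q)$ has the
factor $z-\epsilon$. By (\ref{scale}) and Corollary \ref{norm},
$\Psi(Q)=O(\epsilon^3)$. So $\Psi$ vanishes at $Q_0$, together with its
derivative in the direction $Q_0'=dQ_0/du$. Since $B(u)$ has degree two,
$\Psi$ has degree at most two in the coefficients of $Q$. Therefore
$\Psi(Q_0+\lambda Q_0')=\lambda^2\psi$ for a fixed vector $\psi$, which is
nonzero by Corollary \ref{norm}. All $\lambda\ne0$ give the same ray.

\section{Discussions}

We have shown that, once the limiting rapidities are given, the limit of
formal Bethe states depends on the path only through the limit of $U(Q_n)$.
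The infinite rapidities contribute the factor $(S^-)^K$ and nothing else, even
when exact strings form at the same time. Each exact string contributes $2s$
parameters. For one string without repeated roots, the constants
$c_1,\ldots,c_\ell$ in (\ref{Qeps}) are affine coordinates on
$X_1=\PP^{\ell}$. They correspond to the constants in the regularizations of
Refs.~\cite{NW,HNS}. For any pattern of multiplicities, Baxter's equation
selects the point $\OO g$ that gives the eigenvector. We did not need to know
which patterns occur in the spectrum.

Two questions are left open. We have not classified the limits with
$2R+K>2sL$. There $(S^-)^K$ need not be injective on $V_R$, and no eigenvector
(\ref{RK}) lies in that range. We have also not treated the XXZ model, since
our auxiliary vector relies on $GL(2)$ invariance. At roots of unity, an
analogue of $X(Q)$ would have to account for the complete strings mentioned at
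the end of Ref.~\cite{Deguchi}.

\appendix

\section{Appendix: Linearly independent minors}

The number in the next lemma is the known dimension of a level-one Demazure
module \cite{FL}. We give a direct proof by initial monomials, a method
applied to such minors in Ref.~\cite{SS}.

\begin{lem}\label{minors}
As functions of the monic polynomial $Q$, at least $(\ell+1)^L$ coordinates of
$p(Q)$ are linearly independent.
\end{lem}
\pf By Hermite interpolation, $w(Q)$ takes every value in $W$. So we may treat
the coordinates of $w$ as independent variables. Put $\nu=\ell+1$. Let
$x_{\nu i+k}$ be the coefficient of $z^i$ in $w_k$, and let $x_b=0$ for $b<0$.
The coordinates of $p(w)$ are the minors
\begin{equation}
\det\bigl(x_{n_i-\nu j}\bigr)_{0\le i,j<L},\qquad
0\le n_0<\cdots<n_{L-1}<\nu L .
\end{equation}
Give $x_b$ the weight $b^2$. The term of a permutation $\sigma$, if nonzero,
has weight $\sum_i(n_i-\nu\sigma(i))^2$. By the rearrangement inequality, this
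sum is strictly smallest for the identity.

Now choose integers $b_0\ge\cdots\ge b_{L-1}\ge b_L=0$ with
$b_i-b_{i+1}\le\nu-1$. There are $\nu^L$ choices. The numbers $n_i=b_i+\nu i$
increase strictly and lie between $0$ and $\nu L-1$. The corresponding minor
has $x_{b_0}\cdots x_{b_{L-1}}$ as its unique monomial of lowest weight. These
monomials are distinct, so the minors are linearly independent. \QED

\section{Appendix: The varieties of invariant subspaces}

\begin{lem}\label{geo}
Let $Q$ be monic of degree $R\le sL$, and let $r=r(Q)$.
\begin{enumerate}
\item[(a)] Each $X_m$ is irreducible of dimension $\ell m$, and $X(Q)\cong X_r$.
\item[(b)] For every $U\in X(Q)$ there is a limiting procedure $Q_n$ of type
$(Q,0)$ with $U(Q_n)\to U$.
\end{enumerate}
\end{lem}
\pf (a) Put $W_m=(\CC[z]/(z^m))^{\ell+1}$. Consider the flags
$0=U_0\subset\cdots\subset U_m\subset W_m$ with $\dim U_i=i$ and
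$zU_i\subset U_{i-1}$. The space $U_{i-1}$ is killed by $z^{m-1}$, so it lies
in $zW_m$. Hence $z^{-1}U_{i-1}/U_{i-1}$ has dimension $\ell+1$, and $U_i$
corresponds to an arbitrary line in it. The flags thus form a tower of $m$
bundles with fiber $\PP^\ell$. This tower maps onto $X_m$, because $z$ is
nilpotent. So $X_m$ is irreducible, of dimension at most $\ell m$. The
submodules generated by the vectors $(1,g_1,\ldots,g_\ell)$ are distinct and
depend on $\ell m$ parameters, which gives equality.

We have $r<L$ and $w(Q)=z^rw'$ with $w'\notin zW$. Completing $w'$ to an
$\OO$-basis of $W$, we obtain
\begin{equation}
W/\OO w(Q)\cong\CC[z]/(z^r)\oplus\OO^{\ell}.
\end{equation}
The elements of $X(Q)$ correspond to the $r$-dimensional invariant subspaces
of this quotient. They all lie in the kernel of $z^r$, which is isomorphic to
$W_r$. Hence $X(Q)\cong X_r$.

(b) Identify $\CC^R$ with the monic polynomials $\bar Q$ of degree $R$. Let
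$Z\subset\CC^R\times X_L$ be the set of pairs $(\bar Q,U)$ with
$w(\bar Q)\in U$. Since $\dim W/U=\ell L$, the set $Z$ is locally defined by
$\ell L$ equations in an irreducible variety of dimension $R+\ell L$. So every
irreducible component of $Z$ has dimension at least $R$.

The polynomials with $r(\bar Q)=j\ge1$ form a set of dimension at most
$R-(\ell+1)j$. By (a), the part of $Z$ above them has dimension at most
$R-(\ell+1)j+\ell j<R$. Hence the Zariski open subset $r(\bar Q)=0$ meets every
component of $Z$, and it is therefore dense in the usual topology. Its points
are the pairs $(\bar Q,U(\bar Q))$. \QED

\end{document}
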